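\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EG}{\mathsf{E}_\Gamma}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\wFV}{\mathrm{wFV}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\lVert #1\rVert}
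\newcommand{\wnorm}[1]{\lVert #1\rVert_{\mathrm{w}}}

\title[Polynomial Dehn functions from group homology]{Polynomial homological Dehn functions from the vanishing of group homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a homological Dehn function of a group is polynomial exactly when one ordinary homology group vanishes. The coefficients are the polynomially bounded sequences in the group ring. The combination theorem of Sauer and Weis then follows by dimension shifting, together with a converse.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\cZ$ be a normed ring whose non-zero elements have norm at least~$1$, such as $\bbZ$ or a ring with the discrete norm. For a group $\Gamma$ of type $\FP_n(\cZ)$, the \emph{homological Dehn function} $\FV^n_{\cZ,\Gamma}$ records how large an $n$-chain is needed to fill an $(n-1)$-cycle of given $\ell^1$-norm in a free resolution of~$\cZ$.

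Brown~\cite[Proposition~1.1]{Brown87} showed how to deduce finiteness properties of a group from those of the stabilizers of an action on an acyclic complex. Sauer and Weis~\cite{SW} proved a counterpart for the polynomiality of homological Dehn functions, for which they developed homological algebra relative to a new exact structure. The purpose of this note is to derive their theorem from three elementary lemmas and the long exact sequence of the usual $\Tor$-functor.

\subsection{Results and applications}
Throughout, $\Gamma$ is a finitely generated group and $d\ge 2$. In a $\Gamma$-simplicial complex, each simplex is required to be fixed pointwise by its stabilizer. The following is the main theorem of~\cite{SW}, numbered 5.13 there.

\begin{thmalpha}[Sauer--Weis]\label{thm:A}
Consider a $\Gamma$-simplicial complex $X$ that is $(d-1)$-acyclic over $\cZ$ and has finitely many orbits of simplices of dimension at most~$d$. Suppose that for $k\le d$ the stabilizer $\Lambda$ of any $k$-simplex
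\begin{enumerate}[label=\upshape(\roman*)]
\item has type $\FP_{d-k}(\cZ)$,
\item has polynomial $\FV^i_{\cZ,\Lambda}$ for $2\le i\le d-k$, and
\item is finitely generated, with at most polynomial distortion in~$\Gamma$.
\end{enumerate}
Suppose also that one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item The augmented complex $C_*(X;\cZ)\to\cZ$ is $(d-1)$-$\EG$-connected.
\item $X^{(d)}$ is locally finite and $\FV^i_{\cZ,X}$ is polynomial for $2\le i\le d$.
\end{enumerate}
Then $\FV^2_{\cZ,\Gamma},\dots,\FV^d_{\cZ,\Gamma}$ are polynomial.
\end{thmalpha}

Condition~(a) is spelled out in Section~\ref{sec:exact}, along with a convention on scalars that is implicit in~\cite{SW}. Condition~(b) appears in~\cite{SW} as an instance of~(a), and we treat it directly. Either condition serves only to bound the weighted filling functions $\wFV^i_{\cZ,X}$, in which simplices are weighted by word length (Section~\ref{sec:filling}). The next result, Theorem~\ref{thm:combination} in the text, shows that this bound is both necessary and sufficient, one degree at a time.

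\begin{thmalpha}\label{thm:B}
Let $X$ be as in Theorem~\ref{thm:A}, subject to \textup{(i)--(iii)} but not to \textup{(a)} or~\textup{(b)}. Then $\Gamma$ is of type $\FP_d(\cZ)$, and for each $2\le n\le d$ the function $\FV^n_{\cZ,\Gamma}$ is polynomial if and only if $\wFV^n_{\cZ,X}$ is.
\end{thmalpha}

The applications in~\cite{SW} to graphs of groups and to extensions also reduce to a few lines (Section~\ref{sec:applications}).

\subsection{The method}
Let $\cP_\Gamma$ be the right $\cZ[\Gamma]$-module of those sequences $(a_m)_{m\ge1}$ in $\cZ[\Gamma]$ for which the $\ell^1$-norm of $a_m$ and the radius of its support grow at most polynomially in~$m$. This one module tests polynomiality for all subgroups of $\Gamma$, however distorted. The following is Theorem~\ref{thm:criterion}.

\begin{thmalpha}\label{thm:C}
Let $n\ge2$, and let $\Lambda\le\Gamma$ be of type $\FP_n(\cZ)$. Then $\FV^n_{\cZ,\Lambda}$ is polynomial if and only if $H_{n-1}(\Lambda;\cP_\Gamma)=0$.
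\end{thmalpha}

The reason is that a cycle with coefficients in $\cP_\Gamma$ is a polynomially bounded sequence of cycles, and it bounds when the fillings can be chosen polynomially bounded as well. Each hypothesis of Theorem~\ref{thm:A} now has a homological meaning. By (i) and~(ii), the stabilizers are acyclic with coefficients in $\cP_\Gamma$ in the relevant range, so $\cP_\Gamma\otimes_{\cZ[\Gamma]}C_*(X;\cZ)$ computes $H_*(\Gamma;\cP_\Gamma)$ below degree~$d$. By~(iii), this complex consists of the polynomially bounded sequences of chains in~$X$. By (a) or~(b), it is exact in degrees $1,\dots,d-1$.

The proof in~\cite[Sections~2--5]{SW} passes through bornological modules, the verification of the axioms of an exact category, mapping cones and finiteness conditions in that category, and bounded chain contractions. None of this enters the proof of Theorem~\ref{thm:B}. Bornologies appear here only because condition~(a) is phrased in terms of them, and the proofs of Theorems~\ref{thm:A}--\ref{thm:C} use no result of~\cite{SW}.

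Several ingredients have precedents. Theorem~\ref{thm:C} is modeled on the criterion of Bieri--Eckmann~\cite{BE}, which detects type $\FP_n$ by homology with coefficients in full direct products of the group ring. Combining that criterion with equivariant homology is Brown's idea~\cite[Section~2]{Brown87}. What we add is the passage to the polynomially bounded part of the product, which we have not found in the literature. Encoding uniform bounds by sequences is a familiar device; for instance, Beke~\cite{Beke} relates isoperimetric inequalities in bar complexes to the homology of ultraproducts. The comparison of weighted and unweighted fillings (Lemma~\ref{lem:weights}) is due to Ji--Ramsey~\cite[Corollary~2.5]{JR}, and to Weis~\cite[Proposition~4.6]{Weis} for normed rings. We include a proof, which splits cycles into connected pieces as in~\cite{FMP}. Ji--Ogle--Ramsey~\cite{JOR} use spectral sequences for extensions and complexes of groups in cohomology with growth conditions. Llosa Isenrich--Weis~\cite{LW} obtain explicit bounds by geometric means for actions on trees and, for the classical Dehn function, for certain actions on simply connected complexes. We do not keep track of the degrees of the polynomials.

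\section{Permutation modules and filling functions}

In this section we fix notation and compare the two kinds of filling function.

\subsection{Coefficients and norms}
We fix a unital ring $\cZ$ with a real-valued function $|\cdot|$ such that $|0|=0$, $|x|=|{-x}|\ge1$ for $x\ne0$, $|x+y|\le|x|+|y|$ and $|xy|\le|x||y|$. Let $\ell$ be a word length on~$\Gamma$.

By a \emph{permutation module} we mean a left $\cZ[\Gamma]$-module $\cZ[S]$, where $S$ is a $\Gamma$-set with finitely many orbits. Choose a set $S_0$ of orbit representatives and put $\ell(s)=\min\{\ell(\gamma)\mid s\in\gamma S_0\}$. Then $\ell(\gamma s)\le\ell(\gamma)+\ell(s)$. For $c=\sum a_ss$ define
\[
\norm{c}=\sum|a_s|,\qquad
\wnorm{c}=\sum|a_s|\bigl(1+\ell(s)\bigr),\qquad
\rad(c)=\max_{s\in\supp c}\ell(s),
\]
with $\rad(0)=0$. Other choices of $S_0$ or of the word length change $\wnorm{\cdot}$ by a bounded factor. For $S=\Gamma/\Lambda$ we take $S_0=\{\Lambda\}$. Since non-zero coefficients have norm at least~$1$,
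\begin{equation}\label{eq:norms}
\#\supp c\le\norm{c}\le\wnorm{c},\qquad
\rad(c)\le\wnorm{c}\le\bigl(1+\rad(c)\bigr)\norm{c}.
\end{equation}
We have $\wnorm{\gamma c}\le(1+\ell(\gamma))\wnorm{c}$. For $a\in\cZ[\Gamma]$ and a $\cZ[\Gamma]$-linear map $f\colon\cZ[S]\to\cZ[T]$ it follows that
\begin{equation}\label{eq:bounded}
\wnorm{ac}\le\wnorm{a}\wnorm{c},\qquad
\wnorm{f(c)}\le\wnorm{c}\cdot\max_{s\in S_0}\wnorm{f(s)}.
\end{equation}

\subsection{Weighted and unweighted fillings}\label{sec:filling}
For a $\cZ[\Gamma]$-linear map $\partial$ between permutation modules let
\[
\FV_\partial(v)=\sup_{z\in\im\partial,\ \norm{z}\le v}\ \inf_{\partial b=z}\norm{b}\ \in[0,\infty],
\]
and define $\wFV_\partial$ in the same way with $\wnorm{\cdot}$ in both places. A function is \emph{polynomial} if it is at most $Cv^k$ for all $v\ge1$, for some $C,k\ge1$. Thus $\FV_\partial$ is polynomial if and only if there are $C,k\ge 1$ such that every $z\in\im\partial$ has a preimage $b$ with $\norm{b}\le C\norm{z}^k$. The same holds with weights.

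Taking $\partial\colon C_n(X;\cZ)\to C_{n-1}(X;\cZ)$ gives $\FV^n_{\cZ,X}$ and $\wFV^n_{\cZ,X}$. Taking the $n$-th differential of a free $\cZ[\Gamma]$-resolution of $\cZ$ that is finitely generated up to degree~$n$ gives $\FV^n_{\cZ,\Gamma}$. These are the definitions of~\cite[Section~5.1]{SW}. Theorem~\ref{thm:criterion} will show in passing that polynomiality does not depend on the resolution.

Call $\partial\colon\cZ[S]\to\cZ[T]$ \emph{locally finite} if each $t\in T$ lies in $\supp\partial s$ for only finitely many $s\in S$. This holds if $\Gamma$ acts freely on~$T$, and for the boundary maps of a locally finite complex. For such a map there is $\rho\ge1$ with
\begin{equation}\label{eq:local}
|\ell(s)-\ell(t)|\le\rho\quad\text{whenever } t\in\supp\partial s.
\end{equation}
Indeed, only finitely many of these pairs $(s,t)$ have $s\in S_0$ or $t\in T_0$. Let $\rho$ bound $\ell$ on their entries. Given any pair, write $s=\gamma s_0$ with $s_0\in S_0$ and $\ell(\gamma)=\ell(s)$. Then $\ell(\gamma^{-1}t)\le\rho$, so $\ell(t)\le\ell(s)+\rho$. The other inequality is symmetric.

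\begin{lem}[cf.~\cite{JR,Weis}]\label{lem:weights}
Let $U\xrightarrow{\partial}V\xrightarrow{\partial'}W$ be an exact sequence of permutation modules and locally finite maps. Then $\FV_\partial$ is polynomial if and only if $\wFV_\partial$ is.
\end{lem}

\begin{proof}
Choose $\rho$ so that~\eqref{eq:local} holds for both maps, and let $z\in\im\partial$.

Suppose that $\FV_\partial$ is polynomial, and write $z=\partial b$ with $\norm{b}\le C\norm{z}^k$. Consider the disjoint intervals $(r,r+2\rho]$ for $r=\rad(z)+2\rho j$ and $j=0,\dots,\#\supp b$. One of them contains no $\ell(s)$ with $s\in\supp b$. For this $r$, let $b'$ be the part of $b$ supported in $\{\ell\le r\}$. Then $z-\partial b'$ is supported in $\{\ell\le r+\rho\}$. It equals $\partial(b-b')$, which is supported in $\{\ell>r+\rho\}$. Hence $\partial b'=z$. By~\eqref{eq:norms},
\[
\wnorm{b'}\le\bigl(1+\rad(z)+2\rho\norm{b}\bigr)\norm{b},
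\]
which is bounded by a fixed polynomial in $\wnorm{z}$.

Suppose that $\wFV_\partial$ is polynomial. Join $s,s'\in\supp z$ if the supports of $\partial's$ and $\partial's'$ meet, and write $z=\sum z_j$ according to the components of this graph. The chains $\partial'z_j$ have disjoint supports and sum to zero, so $z_j\in\ker\partial'=\im\partial$. Choose $\gamma_j$ such that the support of $\gamma_jz_j$ contains an element with $\ell=0$. Along an edge of the translated graph $\ell$ changes by at most $2\rho$, so $\wnorm{\gamma_jz_j}\le2\rho\norm{z_j}^2$ by~\eqref{eq:norms}. Filling $\gamma_jz_j$ and translating back gives $z_j=\partial b_j$ with $\norm{b_j}\le C\norm{z_j}^k$, for constants $C,k\ge1$ independent of $z$ and~$j$. Then $\sum b_j$ fills $z$ and has norm at most $C\sum\norm{z_j}^k\le C\norm{z}^k$.
\end{proof}

\section{Polynomial sequences over the group ring}

In this section we turn polynomial filling into exactness, and polynomial distortion into a statement about a tensor product.

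\subsection{The functor \texorpdfstring{$\cP$}{P}}

\begin{defn}
For a permutation module $V$, let $\cP(V)$ be the abelian group of sequences $(c_m)_{m\ge1}$ in $V$ such that $\wnorm{c_m}$ is bounded by some polynomial in~$m$. We put $\cP_\Gamma=\cP(\cZ[\Gamma])$.
\end{defn}

By~\eqref{eq:bounded}, $\cP$ is an additive functor, $\cP_\Gamma$ is a right $\cZ[\Gamma]$-module under termwise multiplication, and there is a homomorphism
\[
\mu_V\colon\cP_\Gamma\otimes V\to\cP(V),\qquad(a_m)\otimes c\mapsto(a_mc),
\]
which is natural in~$V$. Here and below, unadorned tensor products are over $\cZ[\Gamma]$. Clearly $\mu_V$ is bijective for $V=\cZ[\Gamma]$, hence for all finitely generated free modules.

\begin{lem}\label{lem:sequences}
Let $U\xrightarrow{\partial}V\to W$ be an exact sequence of permutation modules. Then $\cP(U)\to\cP(V)\to\cP(W)$ is exact if and only if $\wFV_\partial$ is polynomial.
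\end{lem}

\begin{proof}
If $f=\wFV_\partial$ is polynomial, exactness follows by filling term by term. Conversely, choose $z_m\in\im\partial$ with $\wnorm{z_m}\le m$ such that all its preimages have weighted norm at least $\min\{f(m),2^m\}-1$. By exactness, $z_m=\partial b_m$ with $\wnorm{b_m}\le Cm^k$. So $f(m)\le Cm^k+1$ for all large~$m$. As $f$ is non-decreasing, it is polynomial.
\end{proof}

\begin{lem}\label{lem:distortion}
For every permutation module $V=\cZ[S]$ the map $\mu_V$ is surjective. It is bijective if the stabilizers of $S$ are finitely generated and at most polynomially distorted in~$\Gamma$.
\end{lem}

\begin{proof}
We may assume that $S=\Gamma/\Lambda$. Let $\pi\colon\cZ[\Gamma]\to V$ be the projection. Every element of $\cP_\Gamma\otimes V$ has the form $(a_m)\otimes\Lambda$, and $\mu_V$ sends it to $(\pi a_m)$. Choose a shortest element $\bar\gamma$ in each coset $\gamma\Lambda$. This defines a $\cZ$-linear section of $\pi$ that preserves $\wnorm{\cdot}$, so $\mu_V$ is surjective.

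For injectivity, let $T$ be a finite symmetric generating set of~$\Lambda$, and let $a=\sum a_\gamma\gamma\in\ker\pi$. Then $\sum a_\gamma\bar\gamma=0$, so $a=\sum a_\gamma(\gamma-\bar\gamma)$. Since $\ell(\bar\gamma^{-1}\gamma)\le2\ell(\gamma)$, the distortion bound lets us write $\gamma=\bar\gamma t_1\cdots t_k$ with $t_j\in T$ and $k$ bounded by a fixed polynomial in $\ell(\gamma)$. In the telescoping sum
\[
\gamma-\bar\gamma=\sum_{j=1}^k\bar\gamma t_1\cdots t_{j-1}\,(t_j-1)
\]
each prefix $\bar\gamma t_1\cdots t_{j-1}$ has length at most $\ell(\gamma)+k\max_{t\in T}\ell(t)$. Collecting terms and using~\eqref{eq:norms}, we get $a=\sum_{t\in T}b_t(t-1)$ with each $\wnorm{b_t}$ bounded by a fixed polynomial in $\wnorm{a}$. If $(a_m)\otimes\Lambda\in\ker\mu_V$, we apply this to each $a_m$ and obtain sequences $(b_{t,m})_m\in\cP_\Gamma$ with
\[
(a_m)\otimes\Lambda=\sum_{t\in T}(b_{t,m})\otimes(t-1)\Lambda=0.\qedhere
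\]
\end{proof}

\subsection{Homology and polynomial filling functions}
We abbreviate
\[
T_q(M)=\Tor_q^{\cZ[\Gamma]}(\cP_\Gamma,M).
\]
By Shapiro's lemma, $T_q(\cZ[\Gamma/\Lambda])=H_q(\Lambda;\cP_\Gamma)$.

\begin{thm}\label{thm:criterion}
Let $n\ge2$, and let $\Lambda\le\Gamma$ be of type $\FP_n(\cZ)$. Then $\FV^n_{\cZ,\Lambda}$ is polynomial if and only if $T_{n-1}(\cZ[\Gamma/\Lambda])=0$.
\end{thm}

\begin{proof}
Let $L_*$ be a free $\cZ[\Lambda]$-resolution of $\cZ$ that is finitely generated up to degree~$n$. Then $F_*=\cZ[\Gamma]\otimes_{\cZ[\Lambda]}L_*$ is a free resolution of $\cZ[\Gamma/\Lambda]$. Let $\partial$ be its $n$-th differential. With the unweighted norm, $F_*$ is the $\ell^1$-sum of copies of $L_*$, one for each coset. Hence $\FV^n_{\cZ,\Lambda}$ is polynomial if and only if $\FV_\partial$ is. In one direction, fill each summand $z_j$ of a cycle and use $\sum\norm{z_j}^k\le(\sum\norm{z_j})^k$. In the other, project a filling to one summand.

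By Lemmas~\ref{lem:weights} and~\ref{lem:sequences}, $\FV_\partial$ is polynomial if and only if
\[
\cP(F_n)\to\cP(F_{n-1})\to\cP(F_{n-2})
\]
is exact. Via $\mu$, the homology of this sequence is $H_{n-1}(\cP_\Gamma\otimes F_*)=T_{n-1}(\cZ[\Gamma/\Lambda])$.
\end{proof}

\section{The combination theorem}

In this section we prove Theorem~\ref{thm:B} and deduce Theorem~\ref{thm:A}.

\subsection{Dimension shifting}

\begin{thm}\label{thm:combination}
Let $X$ be a $\Gamma$-simplicial complex that is $(d-1)$-acyclic over $\cZ$, has cocompact $d$-skeleton, and satisfies \textup{(i)--(iii)} of Theorem~\ref{thm:A}. Then $\Gamma$ is of type $\FP_d(\cZ)$, and for each $2\le n\le d$ the function $\FV^n_{\cZ,\Gamma}$ is polynomial if and only if $\wFV^n_{\cZ,X}$ is.
\end{thm}

\begin{proof}
For $0\le p\le d$, the module $C_p=C_p(X;\cZ)$ is a finite direct sum of modules $\cZ[\Gamma/\Gamma_\sigma]$, where $\Gamma_\sigma$ is the stabilizer of a $p$-simplex~$\sigma$. Let $K_p\subseteq C_p$ be the reduced cycles and $K_{-1}=\cZ$. Acyclicity gives exact sequences
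\begin{equation}\label{eq:ses}
0\to K_p\to C_p\to K_{p-1}\to0\qquad(0\le p\le d).
\end{equation}

The finiteness statement is Brown's, and we recall the reason. The module $K_{d-1}$ is finitely generated, and $C_p$ is of type $\FP_{d-p}$ by~(i). If $K_p$ is of type $\FP_{d-p-1}$, the mapping cone of a lift of $K_p\to C_p$ to free resolutions shows that $K_{p-1}$ is of type $\FP_{d-p}$. By descending induction, $K_{-1}=\cZ$ is of type $\FP_d$.

By (i), (ii) and Theorem~\ref{thm:criterion}, we have $T_q(C_p)=0$ whenever $q\ge1$ and $p+q\le d-1$. The long exact sequences of~\eqref{eq:ses} for $p=0,\dots,n-2$ therefore give
\[
T_{n-1}(K_{-1})\cong\dots\cong T_1(K_{n-3})\cong
\ker\bigl(\cP_\Gamma\otimes K_{n-2}\to\cP_\Gamma\otimes C_{n-2}\bigr).
\]
Since $K_{n-2}$ is the cokernel of $C_n\to C_{n-1}$ and the tensor product is right exact, the last group is $H_{n-1}(\cP_\Gamma\otimes C_*)$. By (iii) and Lemma~\ref{lem:distortion} we obtain
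\begin{equation}\label{eq:iso}
T_{n-1}(\cZ)\cong H_{n-1}(\cP_\Gamma\otimes C_*)\xrightarrow[\mu]{\ \cong\ }H_{n-1}\bigl(\cP(C_*)\bigr).
\end{equation}
The left side vanishes if and only if $\FV^n_{\cZ,\Gamma}$ is polynomial, by Theorem~\ref{thm:criterion}. The right side vanishes if and only if $\wFV^n_{\cZ,X}$ is polynomial, by Lemma~\ref{lem:sequences}.
\end{proof}

\begin{rem}\label{rem:less}
To pass from $\wFV^n_{\cZ,X}$ to $\FV^n_{\cZ,\Gamma}$, condition~(iii) is needed only for $(n-1)$-simplices. Indeed, $\mu$ is then injective in degree $n-1$ and surjective in degree~$n$, so the second map in~\eqref{eq:iso} is still injective.
\end{rem}

\subsection{Comparison to the exact structure}\label{sec:exact}
It remains to unwind condition~(a), which is defined in~\cite[Definitions~2.2, 2.6, 3.3 and~4.1]{SW}. It involves an auxiliary normed ring $\cQ\supseteq\cZ$, flat over $\cZ$, whose norm extends that of $\cZ$ but takes arbitrarily small positive values. The basic example is $\bbQ\supseteq\bbZ$. The requirement is that, for some $C_0>1$, every $y>0$ admits a scalar $q\in\cQ$ with
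\begin{equation}\label{eq:scalars}
C_0^{-1}y\le|q|\le C_0y\qquad\text{and}\qquad|qa|=|q||a|\ \text{ for all }a\in\cZ.
\end{equation}
The last equality is not listed in~\cite[Definition~2.6]{SW}, but it is used in~\cite[Remark~2.8]{SW} and such scalars exist in all examples given there. Remark~\ref{rem:scalars} shows that it cannot be omitted.

A \emph{bornology} is a family of subsets, called bounded, that contains all singletons and is closed under subsets and finite unions. A map is bounded if it preserves bounded sets. A subset of $\cQ[\Gamma]$ is bounded if $\sum|a_\gamma|(1+\ell(\gamma))^j$ is bounded on it for each $j\ge0$. Each $\cQ[\Gamma]$-module carries the smallest bornology for which addition and multiplication by $\cQ[\Gamma]$ are bounded. Minimality has two immediate consequences.
\begin{enumerate}
\item Every $\cQ[\Gamma]$-linear map is bounded, because the sets with bounded image form a bornology of this kind.
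\item The norm $\wnorm{\cdot}$ is bounded on each bounded subset of $\cQ[S]$, because the $\wnorm{\cdot}$-bounded sets form a bornology of this kind by~\eqref{eq:bounded}, which also holds over~$\cQ$.
\end{enumerate}
A $\cZ$-linear map of $\cZ[\Gamma]$-modules is called bounded if it becomes so after applying $\cQ\otimes_\cZ-$. Sums and composites of such maps are bounded.

Let $C_*$ be the augmented chain complex of $X$, with $C_{-1}=\cZ$. It is \emph{$(d-1)$-$\EG$-connected} if it is $\cZ[\Gamma]$-homotopy equivalent to a complex $D_*$, with cycles $Z_*$, such that for all $p\le d$ the sequence $0\to Z_p\to D_p\to Z_{p-1}\to0$ is exact and has a bounded $\cZ$-linear retraction $r_p\colon D_p\to Z_p$ and a bounded $\cZ$-linear section $s_p\colon Z_{p-1}\to D_p$.

The next lemma is one direction of~\cite[Proposition~5.15]{SW}. We prove it from the definition, by the rescaling argument of~\cite[Remark~2.8]{SW}.

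\begin{lem}\label{lem:translation}
If $X$ has cocompact $d$-skeleton and $C_*$ is $(d-1)$-$\EG$-connected, then $\wFV^n_{\cZ,X}$ is polynomial for $2\le n\le d$.
\end{lem}

\begin{proof}
Take $\cZ[\Gamma]$-linear chain maps $u\colon C_*\to D_*$ and $v\colon D_*\to C_*$ and a $\cZ[\Gamma]$-linear homotopy $\eta$ with $\id-vu=\partial\eta+\eta\partial$. The map
\[
h=v\,s_n\,r_{n-1}\,u+\eta\colon C_{n-1}\to C_n
\]
is bounded by~(1), and $\partial hz=z$ for every cycle~$z$. It suffices to find $k\ge1$ with $\wnorm{h\sigma}\le k(1+\ell(\sigma))^k$ for all $(n-1)$-simplices $\sigma$, for then $\wnorm{hz}\le k\wnorm{z}^k$.

Suppose that for each $k$ some $\sigma_k$ violates this inequality. Choose $\gamma_k$ of length $\ell(\sigma_k)$ that carries an orbit representative to $\sigma_k$, and choose $q_k$ as in~\eqref{eq:scalars} for $y=(1+\ell(\sigma_k))^{-k}$. The set $\{q_k\gamma_k\}_k$ is bounded in $\cQ[\Gamma]$, as $|q_k|(1+\ell(\gamma_k))^j\le C_0$ for $k\ge j$. There are finitely many orbit representatives, so $\{q_k\sigma_k\}_k$ is bounded, and hence so is its image $\{q_kh\sigma_k\}_k$. But $\wnorm{q_kh\sigma_k}>k/C_0$, contradicting~(2).
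\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $2\le n\le d$. The function $\wFV^n_{\cZ,X}$ is polynomial, by Lemma~\ref{lem:translation} in case~(a) and by Lemma~\ref{lem:weights} applied to $C_n\to C_{n-1}\to C_{n-2}$ in case~(b). Now apply Theorem~\ref{thm:combination}.
\end{proof}

\begin{rem}\label{rem:scalars}
Without the equality in~\eqref{eq:scalars}, case~(a) of Theorem~\ref{thm:A} would be false. One could then take $\cZ=\bbF_2\times\bbF_3$ and $\cQ=\bbF_2\times\bbF_3(t)$, normed by the maximum of the discrete norm and the absolute value at infinity. By the main theorem of Li--Manin~\cite{LM}, there is a finitely presented group $\Gamma$ for which $\FV^2_{\bbF_3,\Gamma}$ is polynomial and $\FV^2_{\bbF_2,\Gamma}$ is at least exponential. Let $X$ be simply connected with a free cocompact $\Gamma$-action. Its augmented chain complex splits into an $\bbF_2$-part and an $\bbF_3$-part. In the first, bounded sets are finite, so all linear splittings are bounded. The second is $1$-$\EG$-connected by~\cite[Corollary~5.20]{SW} for the pair $(\bbF_3,\bbF_3(t))$. So (a) would hold for $d=2$, although $\FV^2_{\cZ,\Gamma}$ is not polynomial. Theorems~\ref{thm:B} and~\ref{thm:C} and case~(b) do not involve~$\cQ$.
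\end{rem}

\section{Application to graphs of groups and group extensions}\label{sec:applications}

We end with two applications from~\cite{SW}, each of which requires an additional construction there. In the first, we need no assumption on the distortion of the vertex groups, in agreement with the estimates of~\cite{LW}.

\begin{cor}
Let $\Gamma$ split as a finite graph of finitely generated groups. Suppose that the vertex groups satisfy \textup{(i)} and~\textup{(ii)} with $k=0$, and the edge groups satisfy \textup{(i)--(iii)} with $k=1$. Then $\FV^n_{\cZ,\Gamma}$ is polynomial for $2\le n\le d$.
\end{cor}

\begin{proof}
The Bass--Serre tree $X$ has no non-zero cycles in positive degrees, so $\wFV^n_{\cZ,X}=0$ for $n\ge2$. Apply Theorem~\ref{thm:combination} and Remark~\ref{rem:less}.
\end{proof}

\begin{cor}
Let $n\ge2$, and let $N$ be a finitely generated, at most polynomially distorted normal subgroup of~$\Gamma$. Suppose that $\Gamma$ and $Q=\Gamma/N$ are of type $\FP_n(\cZ)$, that $N$ is of type $\FP_{n-1}(\cZ)$, and that $\FV^i_{\cZ,N}$ is polynomial for $2\le i\le n-1$. If $\FV^n_{\cZ,\Gamma}$ is polynomial, then so is $\FV^n_{\cZ,Q}$. The converse holds if, in addition, $N$ is of type $\FP_n(\cZ)$ and $\FV^n_{\cZ,N}$ is polynomial.
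\end{cor}

\begin{proof}
Lemma~\ref{lem:distortion} gives $H_0(N;\cP_\Gamma)=\cP_\Gamma\otimes\cZ[Q]\cong\cP_Q$ as right $Q$-modules. Theorem~\ref{thm:criterion} gives $H_q(N;\cP_\Gamma)=0$ for $1\le q\le n-2$. By the Lyndon--Hochschild--Serre spectral sequence, $H_{n-1}(\Gamma;\cP_\Gamma)\to H_{n-1}(Q;\cP_Q)$ is surjective. Under the additional assumption the row $q=n-1$ vanishes too, and the map is bijective. Now apply Theorem~\ref{thm:criterion} to $\Gamma$ and to~$Q$.
\end{proof}

\end{document}
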